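\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Determining the potential by the maximum principle]{Determining the potential in a wave equation by the maximum principle, with an extension to the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari, Choulli and Triki showed that the potential in a wave equation depends with logarithmic stability on the operator sending the initial position to the Neumann data on an arbitrary sub-boundary. We give a short proof that rests on Green's formula and the maximum principle. It needs no Carleman estimate, no observability inequality and no spectral decomposition, and it improves the stability from logarithmic to H\"older. The same argument applies to the heat equation.
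\end{abstract}

\subjclass[2020]{35R30}
\keywords{inverse problem, wave equation, potential, H\"older stability, maximum principle}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb{R}^n$, $n\ge 2$, is a bounded connected open set with $C^3$ boundary $\Gamma$ and outward unit normal $\nu$. Given $\tau>0$ and $q\in L^\infty(\Omega)$, we study the initial-boundary value problem (IBVP)
\begin{equation}\label{wave}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u+q(x)u=0 &\mbox{in } Q=\Omega\times(0,\tau),\\
u=0 &\mbox{on } \Sigma=\Gamma\times(0,\tau),\\
u(\cdot,0)=u_0,\quad \partial_tu(\cdot,0)=0.
\end{array}
\right.
\end{equation}
Functions are real valued (but see Remark \ref{complex}). We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $B_X$ for the unit ball of a Banach space $X$. The initial position is taken in
\[
\mathcal{H}=\{\varphi\in H_0^1(\Omega);\ \Delta\varphi\in L^2(\Omega)\}=H_0^1(\Omega)\cap H^2(\Omega),\qquad \|\varphi\|_{\mathcal H}=\|\nabla\varphi\|+\|\Delta\varphi\|.
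\]

\smallskip
Fix $m>0$. The potential acts as a bounded perturbation of the generator of the free wave group. Hence, for $q\in mB_{L^\infty(\Omega)}$ and $u_0\in\mathcal H$, there is exactly one solution $u\in C([0,\tau];\mathcal H)\cap C^2([0,\tau];L^2(\Omega))$ of \eqref{wave}, and it obeys the energy estimate
\begin{equation}\label{energy}
\|u(\cdot,t)\|+\|\partial_tu(\cdot,t)\|\le ce^{ct}\|\nabla u_0\|,\qquad c=c(\Omega,m).
\end{equation}

\smallskip
The measurements are made on $\Lambda=\Upsilon\times(0,\tau)$, where $\Upsilon$ is any nonempty open subset of $\Gamma$. They are described by the bounded operator
\[
\widetilde{\mathscr C}_q^\tau: u_0\in\mathcal H\mapsto\partial_\nu u_{|\Lambda}\in L^2(\Lambda).
\]
In Sections 1 and 2, the letter $C$ stands for positive constants depending only on $\Omega$, $\Upsilon$ and $m$. Our main result is the following.

\begin{theorem}\label{main}
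There are $\tau_0=\tau_0(\Omega,\Upsilon)>0$ and $C>0$ such that
\[
\|q-q_0\|\le C\,\|\widetilde{\mathscr C}_q^\tau-\widetilde{\mathscr C}_{q_0}^\tau\|_{\mathscr B(\mathcal H,L^2(\Lambda))}^{1/48}
\]
whenever $\tau\ge\tau_0$, $q_0,q\in mB_{L^\infty(\Omega)}$ and $q-q_0\in mB_{H^1(\Omega)}$.
\end{theorem}

Put $\Psi(\gamma)=|\ln\gamma|^{-\frac1{8+2n}}+\gamma$ for $\gamma>0$, and $\Psi(0)=0$. Then $\gamma^{1/48}\le C\Psi(\gamma)$ for all $\gamma\ge0$. Moreover $W^{1,\infty}(\Omega)$ embeds in $H^1(\Omega)$, and the norm of $H^1((0,\tau);L^2(\Upsilon))$ dominates that of $L^2(\Lambda)$. Theorem \ref{main}, applied with a larger $m$, therefore contains the theorem of Ammari, Choulli and Triki.

\begin{corollary}[{\cite[Theorem 1.1]{ACT1}}]\label{cor}
There are $\tau_0>0$ and $C>0$ such that
\[
C\|q-q_0\|\le\Psi\left(\|\widetilde{\mathscr C}_q^\tau-\widetilde{\mathscr C}_{q_0}^\tau\|_{\mathscr B(\mathcal H,H^1((0,\tau);L^2(\Upsilon)))}\right)
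\]
whenever $\tau\ge\tau_0$, $q_0,q\in mB_{L^\infty(\Omega)}$, $q_0\ge0$ and $q-q_0\in mB_{W^{1,\infty}(\Omega)}$.
\end{corollary}

The original proof, which builds on Ammari and Choulli \cite{AC}, uses eigenfunctions as initial data. Each eigenfunction leads to an inverse source problem. This is solved by inverting a Volterra operator and applying Robbiano's quantitative unique continuation theorem \cite{Ro}, which depends on Carleman estimates. The results are then summed with the help of Weyl's bounds. The survey \cite{ACT3} keeps to the same strategy, with a sharper inequality of Robbiano's type. H\"older stability was obtained in \cite{ACT2}, but under the geometric control condition, and only logarithmic stability was expected there without that condition.

\smallskip
We avoid unique continuation by a different choice of initial datum. Let $h$ solve $(-\Delta+q+s^2)h=0$, with $s$ large and with a nonnegative boundary value supported in $\Upsilon$, and let $h_0$ be its analogue for $q_0$. Green's formula shows that the measurement for the datum $h_0-h$ controls $\|h_0-h\|^2$, up to an error $e^{-s\tau_0}$. To pass from $h_0-h$ to $q-q_0$ one divides by $h_0$. By the maximum principle this costs only a factor $e^{Ks}$, with $K$ independent of $\tau_0$. It remains to take $\tau_0$ large compared with $K$.

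\smallskip
Each ingredient has precedents. Pairing a wave with a solution of the modified Helmholtz equation, with an exponential weight over a finite time interval, is the basic device of Ikehata's enclosure method \cite{Ik}. Recovering a potential from interior values of one solution, by first proving a weighted estimate and then removing the weight, is a known scheme for problems with internal data; see Alessandrini \cite{Al} and Choulli and Triki \cite{CT}. Our lower bound comes from Hopf's barrier \cite[Lemma 3.4]{GT} and the usual chain of balls. Hopf's lemma also serves in \cite{ACT2}, to bound the first eigenfunction from below by the distance to the boundary.

\smallskip
We prove Theorem \ref{main} in Section 2 and treat the heat equation in Section 3.

\section{Proof of Theorem \ref{main}}

Pick $x_0\in\Upsilon$ and $\chi\in C_c^\infty(\mathbb R^n)$ with $0\le\chi\le1$, $\chi=1$ near $x_0$ and $\chi=0$ on $\Gamma\setminus\Upsilon$. Fix $0<r\le1$, smaller than the width of a tubular neighborhood of $\Gamma$, such that $\chi=1$ on the ball $B(x_0,2r)$. Set
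\[
d(x)=\min\big(r,\operatorname{dist}(x,\Gamma)\big),\qquad x\in\Omega.
\]
The function $d$ is Lipschitz, it vanishes on $\Gamma$, and $|\{d<\epsilon\}|\le C\epsilon$ for all $\epsilon>0$.

\smallskip
For $0\le V\in L^\infty(\Omega)$, the problem
\begin{equation}\label{ell}
-\Delta h+Vh=0\ \mbox{ in }\Omega,\qquad h=\chi\ \mbox{ on }\Gamma
\end{equation}
has a unique solution $h\in H^2(\Omega)$, and $0\le h\le1$ by the weak maximum principle \cite[Theorems 8.1, 8.3 and 8.12]{GT}. Since $\Delta h$ is bounded, $h$ is continuous in $\Omega$.

\begin{lemma}\label{lower}
There is $K=K(\Omega,\Upsilon)>0$ such that, if $s\ge1$ and $0\le V\le2s^2$, the solution of \eqref{ell} satisfies $h\ge e^{-Ks}d$ in $\Omega$.
\end{lemma}

\begin{proof}
Pushing the points of $\{d<r\}$ inward along the normals defines a continuous map $\pi$ from $\Omega$ onto $\{d=r\}$, with $|x-\pi(x)|=r-d(x)$. So $\{d=r\}$ is connected. Let $F$ be its union with the segment joining $x_0-r\nu(x_0)$ to $z_0=x_0+r\nu(x_0)$. Then $F$ is compact and connected, and for each $z\in F$ we have $\chi=1$ on the (possibly empty) set $\Gamma\cap B(z,r)$.

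\smallskip
We claim that, for $z\in F$ and $0<a\le1$,
\begin{equation}\label{step}
h\ge a\ \mbox{ in }\Omega\cap B(z,r/3)\quad\Longrightarrow\quad h(x)\ge3ae^{-9ns}\Big(1-\frac{|x-z|}r\Big)\ \mbox{ in }\Omega\cap B(z,r).
\end{equation}
Let $\lambda=9ns/r^2$ and $b(x)=e^{-\lambda|x-z|^2}-e^{-\lambda r^2}$. For $|x-z|\ge r/3$,
\[
\Delta b=\lambda\big(4\lambda|x-z|^2-2n\big)e^{-\lambda|x-z|^2}\ge2s^2e^{-\lambda|x-z|^2}\ge Vb.
\]
As $b\le1$ everywhere and $b\le0$ outside $B(z,r)$, the function $w=\max(ab-h,0)$ belongs to $H_0^1(\Omega)$ and vanishes in $\Omega\cap B(z,r/3)$. Hence
\[
\int_\Omega\big(|\nabla w|^2+Vw^2\big)dx=a\int_\Omega(Vb-\Delta b)w\,dx\le0.
\]
Thus $w=0$, that is, $h\ge ab$. Since $e^t-1\ge t$, we have $b\ge 9ns\,e^{-9ns}(1-|x-z|^2/r^2)$, and \eqref{step} follows.

\smallskip
The premise of \eqref{step} holds at $z_0$ with $a=1$, because $B(z_0,r/3)$ does not meet $\Omega$. If it holds at $z\in F$ with some $a$, then by \eqref{step} it holds with $ae^{-9ns}$ at every $z'$ such that $|z'-z|\le r/3$. Now cover the connected set $F$ by finitely many balls of radius $r/6$ centered in $F$. We see that any point of $F$ can be reached from $z_0$, through points of $F$, in at most $N=N(\Omega,\Upsilon)$ steps of length at most $r/3$. The premise therefore holds at every $z\in F$ with $a=e^{-9nNs}$. Taking $z=\pi(x)$ in \eqref{step} gives the lemma with $K=9n(N+1)$.
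\end{proof}

Let $q_0,q$ be as in Theorem \ref{main} and let $s\ge s_0=1+\sqrt{2m}$, so that $q_0+s^2$ and $q+s^2$ lie between $s^2/2$ and $2s^2$. From now on $h_0$ and $h$ are the solutions of \eqref{ell} for $V=q_0+s^2$ and $V=q+s^2$ respectively, and
\[
p=q-q_0,\qquad f=h_0-h\in\mathcal H,\qquad \mu=4(K+1).
\]
The constants $C$ do not depend on $s$.

\begin{lemma}\label{interior}
We have $\|f\|_{\mathcal H}\le C$ and $\|p\|^{24}\le Ce^{\mu s}\|f\|^2$.
\end{lemma}

\begin{proof}
The equations for $h_0$ and $h$ give
\begin{equation}\label{eqf}
-\Delta f+(q+s^2)f=ph_0.
\end{equation}
Testing \eqref{eqf} with $f$ yields
\begin{equation}\label{testf}
\|\nabla f\|^2+s^2\|f\|^2\le C\|f\|.
\end{equation}
So $s^2\|f\|\le C$ and $\|\nabla f\|\le C$, and then $\|\Delta f\|\le C$ by \eqref{eqf}. This is the first assertion.

\smallskip
Next we test \eqref{eqf} with $pd$, whose norm in $H_0^1(\Omega)$ is at most $C$. By Lemma \ref{lower} and \eqref{testf},
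\[
e^{-Ks}\|pd\|^2\le\int_\Omega p^2h_0d\,dx\le C\big(\|\nabla f\|+s^2\|f\|\big)\le Cs\|f\|^{1/2}.
\]
Splitting $\Omega$ into $\{d<\epsilon\}$ and $\{d\ge\epsilon\}$ gives $\|p\|^2\le C\epsilon+\epsilon^{-2}\|pd\|^2$ for all $\epsilon>0$. We minimize in $\epsilon$ and find
\[
\|p\|^6\le C\|pd\|^2\le Ce^{(K+1)s}\|f\|^{1/2}.
\]
The fourth power of this inequality is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\tau_0=2\mu$, let $\tau\ge\tau_0$ and write $\gamma=\|\widetilde{\mathscr C}_q^\tau-\widetilde{\mathscr C}_{q_0}^\tau\|_{\mathscr B(\mathcal H,L^2(\Lambda))}$. Let $u$ solve \eqref{wave} with $u_0=f$, and put $y(t)=\int_\Omega u(\cdot,t)h\,dx$. Then $y'(0)=0$ and, by Green's formula,
\[
y''=\int_\Omega(\Delta u-qu)h\,dx=s^2y+\int_\Upsilon\chi\,\partial_\nu u\,d\sigma.
\]
Since $\big(e^{-st}(y'+sy)\big)'=e^{-st}(y''-s^2y)$, an integration over $(0,\tau_0)$ gives
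\begin{equation}\label{identity}
\int_\Omega fh\,dx=e^{-s\tau_0}\Big(y(\tau_0)+\frac{y'(\tau_0)}s\Big)-\frac1s\int_0^{\tau_0}\!\!\int_\Upsilon e^{-st}\chi\,\widetilde{\mathscr C}_q^\tau f\,d\sigma dt.
\end{equation}
By \eqref{energy} and the bounds $\|h\|\le C$, $\|f\|_{\mathcal H}\le C$, the first term on the right is at most $Ce^{-s\tau_0}$ in absolute value. All this remains true with $(q_0,h_0)$ in place of $(q,h)$ and the same $f$. Subtracting the two versions of \eqref{identity}, we obtain
\[
\|f\|^2=\int_\Omega f(h_0-h)\,dx\le C\big(e^{-2\mu s}+\gamma\big).
\]
Lemma \ref{interior} now yields
\begin{equation}\label{final}
\|p\|^{24}\le C\big(e^{-\mu s}+e^{\mu s}\gamma\big),\qquad s\ge s_0.
\end{equation}
As $\|p\|\le C$, the same inequality holds for all real $s<s_0$ once $C$ is enlarged. The infimum of its right hand side over $s\in\mathbb R$ is $2C\gamma^{1/2}$. Hence $\|p\|\le C\gamma^{1/48}$.
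\end{proof}

\begin{remark}
The datum $f$ depends on $s$ and on both potentials. This is allowed because the measurements are compared in operator norm, as in \cite{ACT1}. It is also the reason why unique continuation can be avoided: we never have to estimate an arbitrary wave by its Neumann data. For the same reason, the argument says nothing about a single initial datum fixed in advance, or about the inverse source problems that are also discussed in \cite{ACT1}.
\end{remark}

\begin{remark}\label{complex}
Lemma \ref{lower} was applied only to $h_0$, so $q$ may be complex valued provided $q_0$ is real. In that case $h$ is given by the Lax--Milgram lemma, and $\|h\|\le\|h_0\|+\|f\|$. One tests \eqref{eqf} with $\overline f$ and $\overline pd$, takes real parts, and uses $\overline f$ as the initial datum.
\end{remark}

\section{Extension to the heat equation}

In this section $\tau>0$ is any fixed time, and $C$ may also depend on $\tau$. The IBVP is now
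\begin{equation}\label{heat}
\left\{
\begin{array}{ll}
\partial_tu-\Delta u+q(x)u=0 &\mbox{in } Q,\\
u=0 &\mbox{on } \Sigma,\\
u(\cdot,0)=u_0.
\end{array}
\right.
\end{equation}
For $q\in mB_{L^\infty(\Omega)}$ and $u_0\in H_0^1(\Omega)$, it is well posed in $L^2((0,\tau);\mathcal H)\cap H^1((0,\tau);L^2(\Omega))$, and $\|u(\cdot,\tau)\|\le e^{m\tau}\|u_0\|$. Following \cite{ACT1}, we restrict the initial data to
\[
\mathcal H_0=\{\varphi\in H_0^1(\Omega);\ \Delta\varphi\in H_0^1(\Omega)\},\qquad\|\varphi\|_{\mathcal H_0}=\|\varphi\|_{H_0^1(\Omega)}+\|\Delta\varphi\|_{H_0^1(\Omega)},
\]
and we define $\mathcal N_q:u_0\in\mathcal H_0\mapsto\partial_\nu u_{|\Lambda}\in L^2(\Lambda)$.

\begin{theorem}\label{heatthm}
There is $C>0$ such that
\[
\|q-q_0\|\le C\,\|\mathcal N_q-\mathcal N_{q_0}\|_{\mathscr B(\mathcal H_0,L^2(\Lambda))}^{1/96}
\]
whenever $q_0,q\in mB_{L^\infty(\Omega)}$ and $q-q_0\in mB_{H^1(\Omega)}$.
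\end{theorem}

\begin{proof}
Keep $s$, $h$, $h_0$, $p$ and $f$ from Section 2, and let $\gamma=\|\mathcal N_q-\mathcal N_{q_0}\|_{\mathscr B(\mathcal H_0,L^2(\Lambda))}$. Since $f$ need not lie in $\mathcal H_0$, we take for $u_0$ the solution in $H_0^1(\Omega)$ of $-\Delta u_0=f$. By Lemma \ref{interior}, $\|u_0\|_{\mathcal H_0}\le C$.

\smallskip
Let $u$ solve \eqref{heat} and put $y(t)=\int_\Omega u(\cdot,t)h\,dx$. Green's formula gives $y'=s^2y+\int_\Upsilon\chi\,\partial_\nu u\,d\sigma$, so that
\[
\int_\Omega u_0h\,dx=e^{-s^2\tau}y(\tau)-\int_0^\tau\!\!\int_\Upsilon e^{-s^2t}\chi\,\mathcal N_qu_0\,d\sigma dt.
\]
We subtract this from the same identity for $(q_0,h_0)$ and get
\[
\|\nabla u_0\|^2=\int_\Omega u_0f\,dx\le C\big(e^{-s^2\tau}+\gamma\big)\le C\big(e^{-4\mu s}+\gamma\big).
\]
Moreover $\|f\|^2=\int_\Omega\nabla u_0\cdot\nabla f\,dx\le C\|\nabla u_0\|$. By Lemma \ref{interior},
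\[
\|p\|^{48}\le Ce^{2\mu s}\|f\|^4\le C\big(e^{-2\mu s}+e^{2\mu s}\gamma\big),\qquad s\ge s_0.
\]
Minimizing in $s$ as we did for \eqref{final} gives $\|p\|^{48}\le C\gamma^{1/2}$.
\end{proof}

By the argument that led to Corollary \ref{cor}, Theorem \ref{heatthm} implies the estimate with modulus $|\ln\gamma|^{-\frac1{1+4n}}+\gamma$ stated for the heat equation in \cite[Section 3]{ACT1}.

\end{document}
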